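# Entropic Spreading Exceeds the Spectral Dimension in a Quasi-Periodically Driven Spin System

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a spin 1/2 kicked by two unitary matrices in a quasi-periodic order. For the drives simulated by Guarneri and Di Meo we prove that the Floquet spectrum is purely singular continuous and that the moments of the wave packet grow ballistically. Their data suggested that the entropic exponent $\sigma$ of the packet might equal the information dimension $D_1$ of the spectral measure $\mu$. We prove that $0<D_1<\sigma<1$ at every nontrivial kicking strength. For the Fibonacci drive we find the exact relation: $\sigma$ is the information dimension of $\mu*\mu$.

## I. Introduction

Singular continuous spectra make wave packets spread, and much work has gone into reading the rate of spreading from fractal dimensions. The correlation dimension $D_2$ governs the decay of averaged correlations [2], and the information dimension $D_1$ bounds the growth of moments from below [3]. For exactly scaling measures, Guarneri [4] proved that the von Neumann entropy of the time-averaged state grows like $D_1\ln T$. The Shannon entropy in any basis therefore has a growth exponent $\sigma\ge D_1$. These results do not decide whether equality holds in the natural basis of a given model.

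Quasi-periodically kicked spins are a simple setting for this question. For the Fibonacci drive, Sutherland [5] exploited a conserved quantity of the renormalization. Luck, Orland and Smilansky [6] found that the spectrum is generically not pure point. Renormalization was also applied to correlations in [7]. When the kicks commute, the problem reduces to scalar step functions over a rotation, whose eigenvalues and singularity were studied by Veech [8] and Guenais [9], among others. Recent work concerns equidistribution of the state under almost all Fibonacci drives [10] and the geometry of smooth drives [11].

Guarneri and Di Meo [1] analyzed a non-commuting model numerically. They reported a fractal spectrum, moment exponents $\beta$ between 0.89 and 0.96, and values of $\sigma$ close to $D_1$. They asked whether the last observation reflects a real connection. We know of no earlier answer, nor of a proof of the spectral type of their model.

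In this paper we prove that the spectrum is purely singular continuous (Theorem 1). We then prove (Theorem 2) that
$$0<D_1<\sigma<1,\qquad \sigma\le 2D_1,\qquad \beta=1 .$$
Both theorems cover every incommensurate drive treated in [1]. For the Fibonacci drive, and for all Sturmian drives of bounded type, we prove that $\sigma=D_1(\mu*\mu)$ (Theorem 3). The estimates hold at each large time, so they apply to upper and lower exponents alike. No scaling hypothesis is needed.

## II. The Model

Write $\mathbb T=\mathbb R/\mathbb Z$ and $e(x)=e^{2\pi ix}$, and let $\|x\|$ be the distance from $x$ to $\mathbb Z$. Fix an irrational $\alpha\in(0,1)$, a length $\ell\in(0,1)$, and $A,B\in SU(2)$. Put $V=A$ on $[0,\ell)$ and $V=B$ on $[\ell,1)$. The Floquet operator on $L^2(\mathbb T,\mathbb C^2)$ is
$$(\mathcal S\psi)(x)=V(x)\psi(x-\alpha).$$
Its powers are $(\mathcal S^t\psi)(x)=U_t(x)\psi(x-t\alpha)$, where $U_t(x)=V(x)V(x-\alpha)\cdots V(x-(t-1)\alpha)$ for $t>0$. For all integers $s,t$,
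$$U_{s+t}(x)=U_s(x)U_t(x-s\alpha)=U_t(x)U_s(x-t\alpha).\tag{1}$$

We use three names for drives.

* A drive is *Sturmian* if $\ell=\alpha$ and $AB\ne BA$.
* It is *golden-rational* if $\alpha=(\sqrt5-1)/2$, $\ell$ is rational and $A\neq B$.
* It is *regular* if it is golden-rational, or if it is Sturmian and $\alpha$ has bounded partial quotients.

In [1], $B=e^{i\sigma_z}$, $A=e^{ik\sigma_x}B$ and $\alpha$ is golden. The drives used there are regular: $\ell=\alpha$ with $k\notin\pi\mathbb Z$, and $\ell=1/3$ or $2/3$ with $k\notin2\pi\mathbb Z$.

For $2\times2$ matrices let $\tau=\frac12\mathrm{tr}$ and $|P|^2=\tau(P^*P)$. A real linear combination $P$ of elements of $SU(2)$ is $|P|$ times an element of $SU(2)$. On $SU(2)$ we have $P+P^{-1}=2\tau(P)$.

For $t>0$, the step function $U_t$ can jump only at $j\alpha$ and $\ell+j\alpha$, with $0\le j<t$. Unitarity preserves the size of the jumps:

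**(J)** At each point $j\alpha$ with $0<j<t$, the jump of $U_t$ is $\kappa$ times a unitary matrix.

Here $\kappa=|A-B|$ if $\ell\notin\mathbb Z\alpha+\mathbb Z$, since just one factor changes. If $\ell=\alpha$, two adjacent factors change from $AB$ to $BA$, and $\kappa=|AB-BA|$. So $\kappa>0$ in all the families above.

For a regular drive, let $\Gamma_0=\{0\}$ in the Sturmian case, and let $\Gamma_0$ be the finite subgroup of $\mathbb T$ generated by $\ell$ otherwise. Put $\Gamma_Q=\Gamma_0+\{j\alpha:|j|\le Q\}$. The jumps of $U_t$ lie in $\Gamma_{|t|}$, and $\Gamma_Q-\Gamma_Q=\Gamma_{2Q}$. Bounded partial quotients give $\|j\alpha\|\ge c/|j|$ for $j\ne0$, and $\|j\alpha+i/d\|\ge\|dj\alpha\|/d$ for integers $i$ and $d\geq1$. We thus have the standard spacing property:

**(G)** Any $N$ consecutive multiples of $\alpha$ cut $\mathbb T$ into arcs with lengths between $c/N$ and $C/N$. So does $\Gamma_N$.

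The positive constants $c,C$ may depend on the drive and may change from line to line. "Denominator" always means a denominator of a continued fraction convergent of $\alpha$.

## III. Spectral Measures

We evolve both spin states at once. Let $\mathcal S$ act on matrix-valued functions, with $\langle f,g\rangle=\int\tau(f^*g)\,dx$, so that $U_t=\mathcal S^t\mathbf 1$. The spectral measure $\mu$ of $\mathbf 1$ is given by
$$R(t)=\hat\mu(t)=\int e(tE)\,d\mu(E)=\int\tau(U_t(x))\,dx .$$
Since $R$ is real, $\mu$ is symmetric. The averaged wave packet, its moments and its entropy are
$$p_n(T)=\frac1T\sum_{s=0}^{T-1}|\hat U_s(n)|^2,\qquad I_a(T)=\sum_n|n|^ap_n(T),\qquad S(T)=-\sum_np_n(T)\ln p_n(T).$$

Divide $\mathbb T$ into $T$ equal *cells* $\Delta$, and let $\Delta(E)$ be the cell containing $E$. For a probability measure $\lambda$ put $H_T(\lambda)=-\sum_\Delta\lambda(\Delta)\ln\lambda(\Delta)$. Let $D_1^\pm(\lambda)$ and $\sigma^\pm$ be the upper and lower limits of $H_T(\lambda)/\ln T$ and $S(T)/\ln T$.

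A single constant unit spinor $\psi$, as in [1], gives the same exponents. Indeed $\mathrm{Re}\langle\psi,U_t\psi\rangle=\tau(U_t)$, so $\mu$ is the symmetrization of its spectral measure. Also $\hat U_s(\pm n)=P\pm iP'$, where $P,P'$ are multiples of $SU(2)$ matrices. By the parallelogram law, $p_n$ is the symmetrization of the packet of $\psi$. Symmetrization preserves moments and changes entropies by bounded amounts.

We shall use Gibbs' inequality in the following form. If $W>0$ and $\ln W$ oscillates by at most $w$ on each cell, comparison with the weights $\int_\Delta W/\int W$ gives
$$H_T(\lambda)\le\ln T+\ln\!\int W\,dE-\int\ln W\,d\lambda+w .\tag{2}$$
Suppose $\lambda$ is symmetric and $t_{j+1}\ge3t_j$ are positive integers. Take $W=\prod_{t_j\le T}(1+\frac12\hat\lambda(t_j)\cos2\pi t_jE)$. Then $\int W=1$ and $w\le C$. Since $\ln(1+u)\ge u-u^2$ for $|u|\le\frac12$, we obtain a version of Chang's inequality [12]:
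$$H_T(\lambda)\le\ln T-\tfrac14\sum_{t_j\le T}\hat\lambda(t_j)^2+C.\tag{3}$$

The first property of $\mu$ is that widely separated scales are almost uncorrelated, as in a Riesz product.

**Lemma 1.** *For all integers $t,u$ and every denominator $q$,*
$$|R(t+u)+R(t-u)-2R(t)R(u)|\le C\big((|u|+q)\|t\alpha\|+|u|/q\big).$$

*Proof.* We may take $u>0$. For $j\ge0$ we have $U_j(x-t\alpha)=U_j(x)$ outside a set of measure $2j\|t\alpha\|$. By (1), $U_{t+u}(x)=U_t(x)U_u(x-t\alpha)$ and $U_{t-u}(x-u\alpha)=U_u(x)^{-1}U_t(x)$. Hence
$$R(t+u)+R(t-u)=2\int\tau(U_t)\,\tau(U_u)\,dx+O(u\|t\alpha\|).$$
Again by (1), $\tau(U_t(x-j\alpha))=\tau(U_t(x))$ outside a set of measure $2j\|t\alpha\|$. At a cost $O(q\|t\alpha\|)$ we may therefore replace $\tau(U_u(x))$ by $q^{-1}\sum_{j<q}\tau(U_u(x+j\alpha))$. By the Denjoy–Koksma inequality [13], this average differs from $R(u)$ by at most $q^{-1}$ times the total variation of $\tau(U_u)$, that is, by at most $4u/q$. ∎

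## IV. The commensurate approximation

Periodic approximants force correlations to recur. As in Gordon's argument [14], we apply the Cayley–Hamilton identity over two periods. For golden $\alpha$, most phases depart from the periodic pattern within two periods, so their contribution has to be computed exactly.

**Lemma 2.** *Let $p,q$ be coprime, $q\ge1$, and $\rho=q|q\alpha-p|<\frac12$. For all $A,B,\ell$,*
$$|R(2q)|+2|R(q)|\ge1-2\rho-8\|q\ell\| .$$

*Proof.* Moving $\ell$ to the nearest multiple of $1/q$ changes $R(t)$ by at most $2t\|q\ell\|/q$. This accounts for the last term, so assume $q\ell\in\mathbb Z$.

Put $\xi=q\alpha-p$, $V_j=V(-jp/q)$, $G_j=V_0\cdots V_{j-1}$ and $X=G_q$. Then $G_{j+q}=XG_j$. Choose $r\ge0$ with $rp\equiv\operatorname{sgn}\xi\pmod q$, and set $Y_j=G_jG_{j+r}^{-1}$. Then $Y_{j+q}=XY_jX^{-1}$.

Write $qx\equiv y-up\pmod q$, where $u\in\{0,\dots,q-1\}$ and $y\in[0,1)$ are independent and uniform. Then
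$$\lfloor q(x-j\alpha)\rfloor\equiv\lfloor y-j\xi\rfloor-(u+j)p\pmod q .$$
Let $m$ be the first $j$ with $y-j\xi\notin[0,1)$. Since $2q|\xi|<1$, each value $m=1,\dots,2q$ has probability $|\xi|$. For $0\le j\le2q$, the matrix $V(x-j\alpha)$ equals $V_{u+j}$ if $j<m$, and $V_{u+j+r}$ if $j\ge m$.

Let $n=1$ or $2$. If $m>nq$, then $U_{nq}=G_u^{-1}X^nG_u$. Otherwise $U_{nq}=G_u^{-1}Y_{u+m}X^nG_{u+r}$, whose half-trace is $\tau(Y_{u+m}X^nY_u^{-1})$. With $Z_u=q^{-1}\sum_{m=1}^qY_{u+m}$, and $\mathbb E$ the mean over $u$,
$$R(q)=(1-\rho)\tau(X)+\rho\,\mathbb E\,\tau(Z_uXY_u^{-1}),$$
$$R(2q)=(1-2\rho)\tau(X^2)+\rho\,\mathbb E\,\tau\big((Z_uX^2+XZ_uX)Y_u^{-1}\big).$$
Choose a basis in which $X=\mathrm{diag}(e^{i\chi},e^{-i\chi})$. From $X^2=2\cos\chi\,X-1$ we get
$$R(2q)-2\cos\chi\,R(q)+1=2\rho\sin^2\chi+\rho\,\mathbb E\,\tau\big((XZ_uX-Z_u)Y_u^{-1}\big).$$
The entry $(Y_j)_{11}$ has period $q$, so $(Z_u)_{11}$ equals its mean $z$ for every $u$. The matrix $XZ_uX-Z_u$ is diagonal, with entries $(e^{2i\chi}-1)z$ and its complex conjugate. The last mean is therefore $|z|^2(\cos2\chi-1)$, and
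$$R(2q)-2\cos\chi\,R(q)+1=2\rho\,(1-|z|^2)\sin^2\chi\le2\rho .$$
The claim follows. ∎

## V. The incommensurate case

**Theorem 1.** *The spectrum of $\mathcal S$ is purely singular continuous in each of these cases:*

(a) *every Sturmian drive, with no condition on the irrational $\alpha$;*

(b) *every golden-rational drive;*

(c) *every irrational $\alpha$, almost every $\ell$, and all $A\ne B$.*

The commuting instances of (b) and (c) belong to the scalar theory [8,9], and we claim no novelty for them.

*Proof of singularity.* In each case there are denominators $q\to\infty$ with $\limsup q\|q\alpha\|\le1/\sqrt5$ and $\|q\ell\|\to0$.

* In case (a), Borel's theorem gives $q\|q\alpha\|<1/\sqrt5$ for one of any three consecutive denominators.
* In case (b), take the Fibonacci numbers $q$ with $q\ell\in\mathbb Z$. Their indices form an arithmetic progression, and $q\|q\alpha\|\to1/\sqrt5$.
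* In case (c), start from Borel's denominators. By Weyl's metric theorem, $q\ell$ is equidistributed along them for almost every $\ell$, so a subsequence works.

Since $1-2/\sqrt5>1/10$, Lemma 2 yields times $t_j\to\infty$, each of the form $q$ or $2q$, with
$$\|t_j\alpha\|\to0,\qquad|R(t_j)|\ge1/30 .\tag{4}$$
For regular drives these denominators have bounded ratios, and we may also arrange that $3\le t_{j+1}/t_j\le C$.

Pass to a subsequence with $R(t_j)\to\gamma\ne0$. By Lemma 1, $\int\cos(2\pi t_jE)e(uE)\,d\mu\to\gamma R(u)$ for every $u$. Hence $\cos2\pi t_jE\to\gamma$ weakly in $L^2(\mu)$. Test this against the indicator of a set that carries $\mu_{ac}$ and is null for the singular part. The Riemann–Lebesgue lemma gives $\gamma\,\mu_{ac}(\mathbb T)=0$, so $\mu$ is singular.

The vectors $e(nx)\psi$, with $\psi$ a constant unit spinor, span the Hilbert space. Their spectral measures are bounded by translates of $2\mu$. The whole spectrum is therefore singular.

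*Proof of continuity.* Put $\omega_s(h)=\|U_s(\cdot+h)-U_s\|_2^2$. Counting jumps and using (J),
$$\kappa^2(s-1)h\le\omega_s(h)\le\min(4,8sh).\tag{5}$$
The upper bound holds for all $h>0$. The lower bound holds when $h$ is at most the smallest distance between jumps of $U_s$.

Suppose that $\mathcal Sf=zf$ with $f\neq0$. By ergodicity we may take $|f(x)|=1$ almost everywhere. Subtracting the identities $U_s(x)f(x-s\alpha)=z^sf(x)$ at $x$ and $x+h$ gives
$$\omega_s(h)^{1/2}\le2\|f(\cdot+h)-f\|_2 .$$
The right side tends to zero with $h$, uniformly in $s$. This contradicts (5) if the jumps of $U_s$ are $c/s$ apart for infinitely many $s$.

Take $s=q-1$, with $q$ a denominator. The points $j\alpha$, $0\le j<q$, are at least $1/(2q)$ apart, which settles (a). Case (b) follows from (G). In case (c), the set of $\ell$ with $\min_{|j|<q}\|\ell+j\alpha\|<\eta/q$ has measure at most $4\eta$. By Fatou's lemma, so does the set where this holds for all large denominators. Let $\eta\to0$. ∎

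## VI. Dynamical Results

From now on the drive is regular.

**Theorem 2.** *There is $\delta>0$ such that, for all large $T$:*

(i) *$c_aT^a\le I_a(T)\le C_aT^a$ for each $0<a<1$;*

(ii) *$\sum_\Delta\mu(\Delta)^2\le T^{-\delta}$, and hence $H_T(\mu)\ge\delta\ln T$;*

(iii) *$H_T(\mu)+\delta\ln T\le S(T)\le(1-\delta)\ln T$;*

(iv) *$S(T)\le2H_T(\mu)+o(\ln T)$.*

*In particular $0<D_1^\pm(\mu)<\sigma^\pm<1$ and $\sigma^\pm\le2D_1^\pm(\mu)$.*

**Theorem 3.** *For a regular Sturmian drive, $S(T)=H_T(\mu*\mu)+o(\ln T)$. Thus $\sigma^\pm=D_1^\pm(\mu*\mu)$.*

### Moments

By Parseval's identity, $\omega_s(h)=4\sum_n\sin^2(\pi nh)|\hat U_s(n)|^2$. Hence $\sum_n|n|^a|\hat U_s(n)|^2$ is a constant multiple of $\int_0^\infty h^{-1-a}\omega_s(h)\,dh$. By (5) and (G), this integral is comparable to $s^a$ for $s\ge2$. Averaging over $s$ proves (i).

### The packet as a measure on the circle

In state $n$, the quasi-energy exchanged with the drive is $n\alpha$, up to sign. We therefore introduce the symmetric measures
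$$\nu^{(s)}=\sum_n|\hat U_s(n)|^2\delta_{n\alpha},\qquad\nu_T=\frac1T\sum_{s<T}\nu^{(s)} .$$
By (G), the cell of $n\alpha$ and the integer $\lfloor n/T\rfloor$ determine $n$ up to boundedly many choices. By (i), $\lfloor n/T\rfloor$ has a bounded moment of order $1/2$, hence bounded entropy. Therefore
$$S(T)=H_T(\nu_T)+O(1).\tag{6}$$

**Lemma 3.** *For every trigonometric polynomial $\Psi\ge0$ of degree at most $T$, we have $\nu_T*\Psi\le C\,\mu*\mu*\Psi$ pointwise.*

*Proof.* By the Fejér–Riesz theorem, $\Psi(E)=|\sum_{j=0}^Tb_je(jE)|^2$. Fix $E$ and define a linear map on matrices by
$$\Lambda(x,y)P=\sum_jb_je(jE)\,U_j(x)^{-1}P\,U_j(y).$$
By (1), $U_s(x-j\alpha)=U_j(x)^{-1}U_s(x)U_j(x-s\alpha)$. So
$$\nu^{(s)}*\Psi(E)=\int\Big|\sum_jb_je(jE)U_s(x-j\alpha)\Big|^2dx\le\int\|\Lambda(x,x-s\alpha)\|_{HS}^2\,dx,$$
where $\|\cdot\|_{HS}$ is the Hilbert–Schmidt norm. As a function of $y$, $\Lambda$ is constant on the arcs of $\Gamma_T$. Each arc has length at least $c/T$ and contains at most $C$ of the points $x-s\alpha$, $0\le s<T$. Thus $\nu_T*\Psi(E)\le C\iint\|\Lambda\|_{HS}^2\,dx\,dy$. Finally,
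$$\|\Lambda\|_{HS}^2=\sum_{j,j'}b_j\bar b_{j'}e((j-j')E)\;\mathrm{tr}\,U_{j'-j}(x-j\alpha)\;\mathrm{tr}\,U_{j-j'}(y-j'\alpha).$$
Each trace integrates to $2R(j-j')$, so the double integral equals $4\,\mu*\mu*\Psi(E)$. ∎

Let $g_N(z)=N^{-1}\sum_{j=0}^{N-1}z^j$, and let $\Phi(E)=T|g_T(e(E))|^2$ be the Fejér kernel. Every measure satisfies $\lambda(\Delta)\le C\int_\Delta\lambda*\Phi$. For any union $\Omega$ of cells, Lemma 3 then gives
$$\nu_T(\Omega)\le C\int_\Omega\mu*\mu*\Phi\,dE .\tag{7}$$

### Both exponents are less than one

For $y\in\mathbb T$ define the unitary operator
$$(\mathcal B_yf)(x)=V(x)f(x-\alpha)V(x-y)^{-1}.$$
By (1) and cyclicity of the trace,
$$\hat\nu^{(s)}(t)=\langle U_s,U_s(\cdot-t\alpha)\rangle=\langle U_t,\mathcal B_0^sU_t\rangle .\tag{8}$$
Let $\nu'$ be the average of the $\nu^{(s)}$ with weight $1/T$ at $s=0$ and weights $2(T-s)/T^2$ for $0<s<T$. Since $\mathcal B_0\mathbf 1=\mathbf 1$,
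$$\hat\nu'(t)=\|g_T(\mathcal B_0)U_t\|_2^2\ge|\langle\mathbf 1,U_t\rangle|^2=R(t)^2 .$$
There are at least $c\ln T$ times $t_j\le T$ satisfying (4). By (3), there is $\eta>0$ such that, for large $T$,
$$H_T(\mu),\ H_T(\nu')\le(1-2\eta)\ln T.\tag{9}$$
The weights are at most $2/T$, so $\nu_T=\frac12\nu'+\frac12\nu''$ for a probability measure $\nu''$. Hence $H_T(\nu_T)\le(1-\eta)\ln T+\ln2$. With (6), this is the upper bound in (iii).

### The entropy gain

We need two further lemmas, proved in Appendices A and B respectively. The first says that large correlations are rare.

**Lemma 4.** *For every $\eta>0$ there is $\epsilon>0$ such that, for large $T$, at most $T^\eta$ integers $1\le t\le T$ have $|R(t)|>T^{-\epsilon}$.*

The second expresses entropy as a sum over scales.

**Lemma 5.** *Fix an integer $K\ge2$, and let $2K^M\le T<2K^{M+1}$ with $M\ge1$. There are real cosine polynomials $\phi_m,\tilde\phi_m$ whose coefficients have absolute sum at most $C_K$, and whose frequencies satisfy*
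$$|t|\le C_KK^m,\qquad\|t\alpha\|\le C_KK^{-m},$$
*with the following properties. If $\phi=\sum_{m=1}^M\phi_m$ and $\tilde\phi=\sum_{m=1}^M\tilde\phi_m$, then*
$$\ln\big(T\mu(\Delta(E))\big)\le\phi(E)+CM+C_K,\tag{10}$$
$$\Big|H_T(\mu)-\ln T+\int\phi\,d\mu\Big|\le CM+C_K,\tag{11}$$
$$\Big|H_T(\lambda)-\ln T+\int\tilde\phi\,d\lambda\Big|\le CM+C_K\quad\text{for }\lambda=\nu_T\text{ and }\lambda=\mu*\mu.\tag{12}$$
*The constant $C$ does not depend on $K$.*

Part (ii) follows from Lemma 4, because
$$\sum_\Delta\mu(\Delta)^2\le\frac CT\|\mu*\Phi\|_2^2\le\frac CT\sum_{|t|<T}R(t)^2 .$$

Next we show that most of $\mu$ lies in cells of nearly equal mass. Apply Lemma 1 with a denominator $q$ comparable to $K^{(m+m')/2}$. The covariance of $\phi_m$ and $\phi_{m'}$ under $\mu$ is then at most $C_KK^{-|m-m'|/2}$ in modulus. So $\phi$ has variance at most $C_KM$.

Write $h=H_T(\mu)$. By Chebyshev's inequality, (10) and (11),
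$$\ln\mu(\Delta(E))\le-h+CM+C_K$$
outside a set of $\mu$-measure $C_K/M$. Here $M\le\ln T/\ln K$, and $K$ is arbitrary. Hence the positive part of $(\ln\mu(\Delta(E))+h)/\ln T$ tends to zero in probability. This variable is at most 1 and has mean zero, so it tends to zero in $L^1(\mu)$.

There is therefore $\zeta=\zeta(T)\to0$ such that the cells with
$$e^{-h}T^{-\zeta}\le\mu(\Delta)\le e^{-h}T^{\zeta}$$
carry mass $1-o(1)$. Let $\mu'$ be the restriction of $\mu$ to these cells.

*Lower bound in (iii).* We use the principle that convolution with a measure having few large Fourier coefficients lowers $L^2$ norms; compare [16], and [17] for the entropy analogue. Take $\eta$ from (9) and the corresponding $\epsilon$ from Lemma 4.

We have $\|\mu'*\Phi\|_2^2\le\sup\mu'*\Phi\le CT^{1+\zeta}e^{-h}$. Split Parseval's sum according to whether $|R(t)|>T^{-\epsilon}$. This gives
$$\|\mu*\mu'*\Phi\|_2^2\le CT^{1+\zeta-2\epsilon}e^{-h}+3T^\eta .$$
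Fix $0<\delta_1<\min(2\epsilon,\eta)$ and put $N=e^hT^{\delta_1}$. Let $\Omega$ be the union of the cells with $\nu_T(\Delta)\ge1/N$. Its length is at most $N/T$. By (7), the Cauchy–Schwarz inequality and (9),
$$\nu_T(\Omega)\le C\Big(\frac NT\Big)^{1/2}\|\mu*\mu'*\Phi\|_2+o(1)\le C\big(T^{\delta_1+\zeta-2\epsilon}+T^{\delta_1-\eta}\big)^{1/2}+o(1)\longrightarrow0 .$$
Consequently $H_T(\nu_T)\ge(1-o(1))\ln N=h+(\delta_1-o(1))\ln T$. Together with (6), this completes (iii).

*Proof of (iv).* The measure $\mu'$ occupies at most $N_0=e^hT^\zeta$ cells, and $\Phi$ has mass $o(1)$ outside $\|E\|\le(\ln T)/T$. So $\mu*\mu*\Phi$ has mass $o(1)$ outside $CN_0^2\ln T$ cells. By (7), so does $\nu_T$. Hence $H_T(\nu_T)\le2h+o(\ln T)$, and Theorem 2 is proved. ∎

### The exact relation

The last ingredient is also proved in Appendix A.

**Lemma 6.** *For a regular Sturmian drive, $\hat\nu_T(t)-R(t)^2\to0$ uniformly as $T/(1+|t|)\to\infty$.*

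*Proof of Theorem 3.* Fix $K$. The numbers $\int\tilde\phi_m\,d(\nu_T-\mu*\mu)$ are bounded by $2C_K$. By Lemma 6 they tend to zero uniformly as $M-m\to\infty$, so their sum is $o(M)$. By (12),
$$\limsup_{T\to\infty}\frac{|H_T(\nu_T)-H_T(\mu*\mu)|}{\ln T}\le\frac C{\ln K}.$$
Let $K\to\infty$ and use (6). ∎

## VII. Discussion

Theorems 2 and 3 answer the question raised in [1]. The exponents $\sigma$ and $D_1$ are connected, but they are never equal for a regular drive. The energy exchanged with the drive behaves like a difference of two quasi-energies. In the Sturmian case these are independent as far as the growth of entropy can tell, and the law of their difference is $\mu*\mu$. The lower bound of [4] is thus strict in the Fourier basis.

The moment exponents are exactly 1. The smaller values in [1], and their apparent dependence on the order of the moment, cannot be asymptotic.

The data in [1] also suggested that the dimensions hardly depend on $k$. In fact they are positive for each regular drive, yet tend to zero with $\varepsilon=|A-B|=2|\sin(k/2)|$. For small $\varepsilon$,
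$$\sigma^+\le2D_1^+(\mu)\le\frac{C}{\ln(1/\varepsilon)},\tag{13}$$
with $C$ depending only on $\alpha$ and $\ell$.

To see this, let $q$ be a denominator. All jumps have size at most $2\varepsilon$. By (G), each $U_j$ with $0\le j\le q$ varies by $O(\varepsilon)$ over distances $2/q$. Then (1) gives $U_{2q}=U_q^2+O(\varepsilon)$, and $\tau(U_q(x-j\alpha))=\tau(U_q(x))+O(\varepsilon)$ for $0\le j<q$. These points are $2/q$-dense, so $\tau(U_q)=R(q)+O(\varepsilon)$ everywhere. Hence
$$\int(\cos2\pi qE-R(q))^2\,d\mu=\tfrac12(1+R(2q))-R(q)^2=O(\varepsilon).$$
Put $L=\lfloor\varepsilon^{-1/8}\rfloor$. Outside $\mu$-measure $O(\varepsilon L^4)$, the point $qE$ lies within $1/L$ of one of the two solutions of $\cos2\pi u=R(q)$. So $H_{qL}(\mu)\le H_q(\mu)+C$. Denominators have bounded ratios, and $H_T$ changes by $O(1)$ when $T$ changes by a bounded factor. Thus $H_{TL}(\mu)\le H_T(\mu)+C$ for all $T$, which gives (13).

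The three strengths tabulated in [1] for $\ell=2/3$ all have $\cos k<-0.9$. Their jumps are nearly equal, which may explain the similar dimensions found there.

Some questions remain open. We have not shown that the upper and lower exponents coincide, and we have not computed the gap $\sigma-D_1$, which may be small. Theorem 3 is proved only for Sturmian drives, because Lemma 6 relies on the conserved commutator.

## Appendix A

We prove Lemmas 4 and 6. Let $\mathcal B$ be unitary, $N$ even and $0\le j\le N/2$. Then
$$\|\mathcal B^jf-f\|_2^2\le8\big(\|f\|_2^2-\|g_N(\mathcal B)f\|_2^2\big).\tag{A1}$$
Indeed, with $g=g_N(\mathcal B)f$, the bracket equals $N^{-1}\sum_{i<N}\|\mathcal B^if-g\|_2^2$. Now average $\|\mathcal B^{i+j}f-\mathcal B^if\|_2^2\le2\|\mathcal B^{i+j}f-g\|_2^2+2\|\mathcal B^if-g\|_2^2$ over $i<N/2$.

Let $\mathcal E^y_Q$ be the space of matrix-valued step functions with jumps in $\Gamma_Q\cup(\Gamma_Q+y)$, and put $\mathcal E_Q=\mathcal E_Q^0$. For $j\ge0$,
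$$(\mathcal B_y^jf)(x)=U_j(x)f(x-j\alpha)U_j(x-y)^{-1},$$
so $\mathcal B_y^j$ maps $\mathcal E^y_Q$ into $\mathcal E^y_{Q+j}$.

**Proof of Lemma 4.** Put $y=t\alpha$. By (1), $\mathcal B_yU_t=U_t$. Hence, for every polynomial $g$ with $g(1)=1$,
$$|R(t)|=|\langle U_t,g(\mathcal B_y)\mathbf 1\rangle|\le\|g(\mathcal B_y)\mathbf 1\|_2 .\tag{A2}$$
Choose $b>0$ so that, for all $Q\geq1$, distinct points of $\Gamma_{4Q}$ are more than $2b/Q$ apart. Call a power of two $Q$ *good* if $\mathrm{dist}(y,\Gamma_{2Q})\ge b/Q$. In that case $\Gamma_Q$ and $\Gamma_Q+y$ are disjoint, and their union cuts $\mathbb T$ into arcs of length at least $c/Q$.

*Contraction.* We claim that there are a power of two $L$ and a number $\theta\in(0,1)$, independent of $t$, with the following property. If $Q$ and $Q'\ge LQ$ are good, then
$$\|g_{Q'/2}(\mathcal B_y)f\|_2\le\theta\|f\|_2\qquad\text{for }f\in\mathcal E_Q^y.\tag{A3}$$

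Take $j=Q'/4$ and $Q<i<j-Q$. The functions $f$, $f(\cdot-j\alpha)$ and $U_j(\cdot-y)$ are all continuous at $i\alpha$. This is because $i\alpha$ and $(i-j)\alpha$ lie in $\Gamma_{Q'}\setminus\Gamma_Q$, which misses $\Gamma_{Q'}+y$. By (J), the function $\mathcal B_y^jf-f\in\mathcal E^y_{Q'}$ has a jump of size $\kappa|f((i-j)\alpha)|$ at $i\alpha$. It is constant over a length $c/Q'$ on each side, so
$$\|\mathcal B_y^jf-f\|_2^2\ge\frac c{Q'}\sum_{Q<i<j-Q}|f((i-j)\alpha)|^2 .$$
Each arc $J$ of $\Gamma_Q\cup(\Gamma_Q+y)$ has length at least $c/Q$. If $L$ is large, (G) shows that $J$ contains at least $cQ'|J|$ of the points $(i-j)\alpha$. The right side is then at least $c\|f\|_2^2$, and (A1) gives (A3).

The image in (A3) lies in $\mathcal E^y_{Q'}$, so the estimate can be iterated. Let $M=\lceil\log_2T\rceil$, and suppose that $G$ of the scales $1,2,\dots,2^M$ are good. Selecting good scales with ratios at least $L$ and using (A2),
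$$|R(t)|\le\theta^{\,G/\log_2L-1}.\tag{A4}$$

*Counting.* This step follows the Erdős–Kahane method [15]. Let $z_Q$ be a point of $\Gamma_{2Q}$ nearest to $y$. There are boundedly many choices for $z_1$. By (G), $\|z_{2Q}-z_Q\|\le C/Q$, so there are at most $C$ choices for $z_{2Q}$ once $z_Q$ is given. If neither $Q$ nor $2Q$ is good, then $\|z_{2Q}-z_Q\|<2b/Q$, so $z_{2Q}=z_Q$.

The sequence thus changes at most $2G$ times. Its last term is $z_{2^M}=t\alpha$, which determines $t$. The number of $t\le T$ with $G\le\gamma M$ is therefore at most $C\sum_{i\le2\gamma M}\binom MiC^i$. For small $\gamma$ and large $T$, this is less than $T^\eta$. For every other $t$, (A4) gives $|R(t)|\le T^{-\epsilon}$ with a suitable $\epsilon>0$. ∎

**Proof of Lemma 6.** We use two published facts.

* The first return words to any factor of a binary Sturmian sequence form a basis of the free group on its two letters [18, Theorem 6.5.2].
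* The commutator of any basis of that group is conjugate to the commutator of the letters or to its inverse [19]. This is the source of the conserved quantity in [5].

The arcs $J$ of $\Gamma_Q$ correspond exactly to the Sturmian factors $(V(x-j\alpha))_{-Q\le j<Q}$. Under the first return of $x\mapsto x-\alpha$, each $J$ splits into two sets $J_1,J_2$, with return times $n_1,n_2$. On $J_i$ the matrix $U_{n_i}$ has a constant value $P_i$. The words defining $P_1,P_2$ are the two return words, conjugated by one fixed word. Hence $|P_1P_2-P_2P_1|=\kappa$.

Such pairs form a compact set. No nonzero traceless matrix commutes with both members of a pair, since the commutant of $P_1$ is spanned by $1$ and $P_1$. Consequently
$$\max_i|P_iZP_i^{-1}-Z|\ge c|Z|\qquad\text{for all traceless }Z.$$

By (G), $n_i\le CQ$ and $\|n_i\alpha\|\le C/Q$. So only boundedly many different return times occur, over all arcs $J$. Each $J_i$ is a nonempty union of arcs of $\Gamma_{Q+n_i}$, so $|J_i|\ge c|J|$.

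Let $f\in\mathcal E_Q$ be traceless, with value $Z$ on $J$. On $J_i$ we have $\mathcal B_0^{n_i}f-f=P_iZP_i^{-1}-Z$. Summing over $J$, some $n\le CQ$ satisfies $\|\mathcal B_0^nf-f\|_2\ge c\|f\|_2$. By (A1) there are an even $L$ and $\theta<1$, independent of $Q$, with $\|g_{LQ}(\mathcal B_0)f\|_2\le\theta\|f\|_2$.

The image is traceless and lies in $\mathcal E_{(L+1)Q}$. After $r$ iterations we obtain a convex combination of the $\mathcal B_0^jf$, $j<(L+1)^rQ$, with norm at most $\theta^r\|f\|_2$. The operator $g_T(\mathcal B_0)(\mathcal B_0^j-1)$ has norm at most $2j/T$. Therefore
$$\|g_T(\mathcal B_0)f\|_2\le\big(\theta^r+2(L+1)^rQ/T\big)\|f\|_2\qquad\text{for all }r .\tag{A5}$$

The lemma is trivial for $t=0$. Otherwise write $U_t=R(t)\mathbf 1+f'+f$, where $f'$ is scalar with mean zero and $f\in\mathcal E_{|t|}$ is traceless. By (8),
$$|\hat\nu_T(t)-R(t)^2|\le\|g_T(\mathcal B_0)f'\|_2+\|g_T(\mathcal B_0)f\|_2 .$$
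On scalars, $\mathcal B_0$ is the rotation. Apply the Denjoy–Koksma inequality to blocks whose length is a denominator comparable to $\sqrt{|t|T}$. This bounds the first term by $C\sqrt{|t|/T}$. The second term tends to zero uniformly by (A5). ∎

## Appendix B

We prove Lemma 5 by bounding $\mu$ with a product over scales. The construction is an operator form of the matrix Riesz products used for substitutions [20]. Constants without a subscript are independent of $K$.

**The factors.** Let $\Pi_m$ be the orthogonal projection onto $\mathcal E_{2K^{m-1}}$. Its rank is at most $CK^{m-1}$. Put
$$w_m(E)=1+K\big\|g_{K^m}(e(-E)\mathcal S)\Pi_m\big\|_{HS}^2=1+K^{1-m}\sum_{|t|<K^m}\Big(1-\frac{|t|}{K^m}\Big)e(-tE)\,\mathrm{Tr}(\Pi_m\mathcal S^t).$$
Summing over the arcs $J$ of $\Gamma_{2K^{m-1}}$,
$$\mathrm{Tr}(\Pi_m\mathcal S^t)=\sum_J\frac2{|J|}\int_{J\cap(J+t\alpha)}\mathrm{tr}\,U_t\,dx .$$
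This is real, and it vanishes unless $\|t\alpha\|\le CK^{1-m}$. So $w_m$ is a cosine polynomial with $\int w_m\le C$, whose frequencies satisfy
$$|t|\le2K^m,\qquad\|t\alpha\|\le CK^{1-m}.\tag{B1}$$
Distinct integers satisfying (B1) differ by at least $cK^{m-1}$, so there are at most $CK$ of them. The Fourier coefficients of a nonnegative function are bounded by its mean. Thus $1\le w_m\le CK$. The function $\tilde w_m=w_m*w_m$ has all the same properties.

Let $u_m\ge0$ be any trigonometric polynomials with frequencies as in (B1). Then
$$\int\prod_{m=1}^Mu_m\le C^M\prod_{m=1}^M\int u_m.\tag{B2}$$
Indeed, $v=\prod_{i<m}u_i$ has degree at most $4K^{m-1}$, so it shares at most $C$ frequencies with $u_m$. Parseval's identity gives $\int vu_m\le C\int v\int u_m$, and (B2) follows by induction.

Put $W=\prod_{m\le M}w_m$ and $\tilde W=\prod_{m\le M}\tilde w_m$. By (B2), both have integral at most $C^M$. For fixed $E$, the functions $u_m(E')=w_m(E')w_m(E-E')$ also satisfy (B1), with $C$ doubled. Hence $W*W\le C^M\tilde W$.

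**Domination.** Let
$$\Psi(E)=K^M\prod_{m=1}^M|g_{K^m}(e(E))|^2 .$$
Its degree is at most $2K^M\le T$. For $|E|\le1/(2N)$ we have $|g_N(e(E))|\ge\sin(\pi NE)/(\pi NE)$. It follows that $\Psi\ge cK^M$ on $|E|\le1/(2K^M)$, and then that $\Psi*\Psi\ge cK^M$ there as well. This interval contains $|E|\le1/T$.

Set $f_0=\mathbf 1$ and $f_m=g_{K^m}(e(-E)\mathcal S)f_{m-1}$. Since $\mathcal S^j\mathcal E_Q\subset\mathcal E_{Q+j}$ for $j\ge0$, we have $f_m\in\mathcal E_{2K^m}$. Therefore $K\|f_m\|_2^2\le w_m(E)\|f_{m-1}\|_2^2$, and
$$\mu*\Psi(E)=K^M\|f_M\|_2^2\le W(E).$$
Convolving this bound with itself and using Lemma 3,
$$\nu_T*\Psi*\Psi\le C\,\mu*\mu*\Psi*\Psi\le C\,W*W\le C^{M+1}\tilde W .$$
The lower bounds on the kernels now give
$$T\mu(\Delta(E))\le C_KW(E),\qquad T\lambda(\Delta(E))\le C_KC^M\tilde W(E)\quad(\lambda=\nu_T,\ \mu*\mu).\tag{B3}$$

**Entropy.** By Bernstein's inequality, $\ln W$ and $\ln\tilde W$ have derivatives bounded by $C_KK^M$. They therefore oscillate by at most $C_K$ on each cell. Taking logarithms in (B3) and integrating bounds the entropies from below, while (2) bounds them from above. This proves (10)–(12) with $\ln W$ and $\ln\tilde W$ in place of $\phi$ and $\tilde\phi$.

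Finally, choose a real polynomial $F$, depending only on $K$ and the drive, with $|F-\ln|\le1$ on $[1,CK]$. Set $\phi_m=F(w_m)$ and $\tilde\phi_m=F(\tilde w_m)$. This changes each sum by at most $M$. The required bounds on frequencies and coefficients follow from (B1) and the bound on the means. ∎
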